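\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\PV}{\mathscr{V}^\lambda}
\newcommand{\PD}{\mathscr{D}^\lambda}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Anchored isoperimetry and Poisson--Voronoi]{Anchored isoperimetry, speed, and the Poisson--Voronoi tessellation of a nonamenable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the anchored isoperimetric profile of the Poisson--Delaunay graph of every nonamenable Riemannian manifold of bounded geometry. At volume $v$ it has order $v$ in dimension two and order $\sqrt v\log v$ in every higher dimension. So the anchored expansion theorem of Benjamini, Paquette and Pfeffer extends to all such surfaces, while their conjecture for $\Hy^d$, in its original degree-weighted form, is false for every $d\ge3$. If sets are measured by cardinality, anchored expansion holds on all these manifolds. We also show that simple random walk has positive speed, without any stationarity assumption. Its return probability at even times $t$ is $\exp(-\Theta(t^{1/3}\log^{2/3}t))$ in dimension two and $\exp(-\Theta(t^{1/4}\log^{3/4}t))$ in higher dimensions.
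\end{abstract}
\maketitle

\section{Introduction}

Let $(G,o)$ be an infinite, connected, locally finite, simple rooted graph. Call a finite set $S$ of vertices \emph{anchored} if it is connected and contains $o$. Write $\partial S$ for the set of edges leaving $S$ and $\Vol(S)$ for the sum of the degrees in $S$. The \emph{anchored isoperimetric profile} of $G$ is
\[
 \Phi_G(v)=\min\{|\partial S| : S\text{ anchored},\ \Vol(S)\ge v\},
\]
and $G$ has \emph{positive anchored expansion} if $\liminf_{v\to\infty}\Phi_G(v)/v>0$. Vir\'ag \cite{Vir} proved that on a bounded degree graph with this property, simple random walk has positive speed and its transition probabilities eventually satisfy
\begin{equation}\label{eq:virag}
 \sup_y p^t(o,y)\le e^{-ct^{1/3}}.
\end{equation}

Benjamini, Paquette and Pfeffer \cite[Theorem 1.4]{BPP} established positive anchored expansion for the two graphs associated with the Poisson--Voronoi tessellation of the hyperbolic plane. They conjectured the same for the adjacency graph of the cells in $\Hy^d$ \cite[Conjecture 1.7]{BPP}. Benjamini, Krauz and Paquette \cite{BKP} proved a version of this conjecture, for all $d$, in which $|S|$ replaces $\Vol(S)$. They point out that the degree-weighted version is the one needed for random walk, and that their sufficient condition for it is not met by the Poisson process. Both papers rely on the volume of convex hulls in real hyperbolic space. We settle both versions on all nonamenable manifolds of bounded geometry, and find the exact order of the profile.

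\subsection*{Poisson--Voronoi tessellations}

Throughout, $M$ is a complete connected Riemannian manifold of dimension $d\ge2$. We assume that $M$ has \emph{bounded geometry}: its sectional curvature is bounded and its injectivity radius is positive. We also assume that $M$ is \emph{nonamenable}: the infimum $h$ of $\operatorname{area}(\partial\Omega)/\vol(\Omega)$ over bounded smooth domains is positive. Examples are symmetric spaces of noncompact type of any rank, their products with Euclidean spaces, and simply connected manifolds of pinched negative curvature.

Fix $o\in M$ and $\lambda>0$. Let $\Pi$ be a Poisson process of intensity $\lambda\vol$ with the point $o$ added. The points of $\Pi$ are the \emph{nuclei}, and the \emph{cell} of a nucleus $x$ is $\{z:d_M(z,x)=d_M(z,\Pi)\}$. The \emph{Poisson--Delaunay graph} $\PV$ has vertex set $\Pi$ and root $o$, and two nuclei are adjacent when their cells meet.

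The letters $c,C$ denote positive deterministic constants that depend only on $M$ and $\lambda$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$ for all large arguments. The threshold implicit in ``large'' may be random.

\begin{theorem}\label{thm:main}
Almost surely, all but finitely many anchored sets $S$ in $\PV$ have at least $c|S|$ pairwise disjoint boundary edges, and
\[
 \Phi_{\PV}(v)\asymp
 \begin{cases} v & \text{if } d=2,\\ \sqrt v\,\log v & \text{if } d\ge3.\end{cases}
\]
In particular, $\PV$ has positive anchored expansion if and only if $d=2$.
\end{theorem}

The first assertion bounds the edge boundary and both vertex boundaries from below, so it contains the result of \cite{BKP} on Poisson processes.

The second graph of \cite{BPP} is the $1$-skeleton $\PD$ of the Voronoi tessellation. In $\Hy^d$ it is $(d+1)$-regular, and we root it at any vertex of the cell of $o$. For this graph cardinality and volume are proportional, and anchored expansion fails in both senses once $d\ge3$.

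\begin{theorem}\label{thm:dual}
For $M=\Hy^d$ with $d\ge3$, almost surely $\Phi_{\PD}(v)\asymp v^{1/\lceil d/2\rceil}\log v$.
\end{theorem}

\subsection*{Random walk}

The graph $\PV$ has unbounded degrees, is in general not stationary, and lacks anchored expansion when $d\ge3$. The speed criteria of \cite{Vir} and \cite[Theorem 1.1]{BPP} are therefore unavailable, and we use the following one. Let $N[S]$ be $S$ together with its neighbors, and let $\partial_\Delta S$ be the set of edges in $\partial S$ whose endpoints both have degree at most $\Delta$.

\begin{theorem}\label{thm:criterion}
Suppose that for some $i>0$ and $\Delta<\infty$, all but finitely many anchored sets of $G$ satisfy
\begin{equation}\label{eq:light}
 |\partial_\Delta S|\ge 2i\,|N[S]|.
\end{equation}
Then simple random walk from $o$ satisfies $\liminf_t d_G(o,X_t)/t\ge c(i,\Delta)>0$ almost surely.
\end{theorem}

For bounded degree graphs this is Vir\'ag's theorem. We will show that $\PV$ satisfies \eqref{eq:light} in every dimension. The dimension does, however, affect the return probability.

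\begin{theorem}\label{thm:walk}
For almost every realization of $\PV$, simple random walk almost surely has $\liminf$ speed at least $c$, both in the graph metric and in $d_M$. Moreover,
\[
 -\log p^{2t}(o,o)\asymp
 \begin{cases} t^{1/3}(\log t)^{2/3} & \text{if } d=2,\\ t^{1/4}(\log t)^{3/4} & \text{if } d\ge3.\end{cases}
\]
\end{theorem}

In particular, \eqref{eq:virag} fails for $d\ge3$.

\subsection*{Discussion}

It is classical that $n$ points on each of two skew lines span $n^2$ Delaunay edges (see \cite[Section 5.7]{Mat}). A version of this configuration has probability $e^{-O(n\log n)}$. Since volume grows exponentially, it occurs within distance $O(n\log n)$ of the root, and this is the source of the profile $\sqrt v\log v$. For the matching lower bound we show that an anchored set of size $m$ has $O(m/t)$ vertices of degree at least $e^t$. The main point is that the nuclei of large cells lie in thin shells around a few empty balls.

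Discretizing the tessellation by lattice animals is an idea from \cite{BKP}, and union bounds over animals are standard in this subject \cite{CP}. Section~\ref{sec:speed} adapts Vir\'ag's decomposition into oceans, islands and countries. On nonamenable symmetric spaces, positive speed was proved by Paquette \cite{Paq} using unimodularity. Sakamoto \cite{Sak} recently settled another conjecture of \cite{BPP}, the singularity of harmonic measure. Return probabilities with exponent $1/3$ were found for hyperbolic half-planar triangulations in \cite{ANR}.

\subsection*{Open questions}

We do not know whether the ratios in Theorems~\ref{thm:main}, \ref{thm:dual} and \ref{thm:walk} converge, or how the best constants depend on $\lambda$. We have not studied the walk on $\PD$, for which the construction of Section~\ref{sec:traps} suggests the following.

\begin{conjecture}
On $\PD$ in $\Hy^d$, with $k=\lceil d/2\rceil$, almost surely
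$-\log p^{2t}(o,o)\asymp (t\log^{k+1}t)^{1/(k+2)}$, where $o$ denotes the root.
\end{conjecture}

\section{Speed}\label{sec:speed}

In this section $G$ is a deterministic graph satisfying the hypothesis of Theorem~\ref{thm:criterion}, and constants depend only on $i$ and $\Delta$. Put $b(S)=|\partial_\Delta S|$. Since $b(S)\le\Delta|S|$, applying \eqref{eq:light} to balls gives $|B_G(o,r)|\le e^{Cr}$ for large $r$.

\begin{lemma}\label{lem:ocean}
There is a set $O$ of vertices, the \emph{ocean}, with the following properties.
\begin{enumerate}
\item Vertices of $O$ have degree at most $\Delta$, and every finite $S\subset O$ is joined to $O\setminus S$ by at least $i|S|$ edges.
\item The components of $G\setminus O$, called \emph{islands}, are finite.
\item Every large anchored set $S$ has $|S\cap O|\ge i|N[S]|/\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_n$ maximize $i|K|-b(K)$ over $K\subset B_G(o,n)$. This functional is additive over the components of $K$, so every component $I$ of $K_n$ has $b(I)\le i|I|$. If $x\in I$ and $\gamma$ is a fixed path from $o$ to $x$, then $I\cup\gamma$ is anchored and $b(I\cup\gamma)\le i|I|+\Delta|\gamma|$. By \eqref{eq:light}, $|I|$ is bounded in terms of $x$, uniformly in $n$.

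Pass to a subsequence along which $K_n$ converges pointwise, and let $O$ be the complement of the limit. Each island $I$ is then finite and is a component of $K_n$ for large $n$. In particular $b(I)\le i|I|$.

For finite $S\subset O$ and large $n$, maximality gives $i|S|\le b(K_n\cup S)-b(K_n)$. The right side is at most the number of edges of $\partial_\Delta S$ ending in $O\setminus S$. This proves (1), the degree bound being the case $|S|=1$.

For (3), let $S'$ be the union of $S$ and the islands that it meets. Then
\[
 2i|N[S']|\le b(S')\le\Delta|S\cap O|+i|S'|.\qedhere
\]
\end{proof}

Let $T_0<T_1<\cdots$ be the times at which the walk is in $O$, and put $Y_k=X_{T_k}$. The chain $Y$ is reversible with respect to the degree, and its Cheeger constant is at least $i/\Delta$. By Cheeger's inequality \cite[Chapter 6]{LP}, its transition operator has norm at most $q=1-i^2/(2\Delta^2)$. Hence
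\begin{equation}\label{eq:Y}
 \Pr_y[Y_k=y']\le\sqrt\Delta\,q^k\qquad(y,y'\in O).
\end{equation}

\begin{lemma}\label{lem:hit}
For all but finitely many $x$, the walk from $x$ hits $o$ with probability at most $e^{-cd_G(o,x)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ocean}(3), a trajectory from $x$ to $o$ visits $O$ at least $cd_G(o,x)$ times. The last of these visits is to a fixed finite set, namely $\{o\}$ or the set of neighbors of the island of $o$. Now sum \eqref{eq:Y} over this set and over $k\ge cd_G(o,x)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We first group the islands as in \cite[Section 3]{Vir}. The \emph{weight} of a finite group of islands is $w=\sum_I|N[I]|$, and its \emph{level} is $\lfloor\log_2w\rfloor$. A vertex belongs to at most $\Delta$ of the sets $N[I]$. By Lemma~\ref{lem:ocean}(3), an anchored set containing a group of large weight $w$ therefore has at least $c_0w$ ocean vertices, where $c_0=i/\Delta^2$.

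Choose $j_0\ge1$ with $\sum_{j\ge j_0}3j^22^{-j}\le c_0/2$. Initially each island of level at least $j_0$ is a group. For $j=j_0,j_0+1,\dots$ in turn, call two groups of level $j$ \emph{close} if they are joined by a path with at most $3j^2$ ocean vertices. Take a maximal matching of close pairs and merge each pair into a group of level $j+1$. The unmatched groups are the \emph{countries} of level $j$. No two of them are close.

A group of weight $w$ involves at most $w2^{-j}$ mergers at stage $j$, so it lies in a connected set with at most $c_0w/2$ ocean vertices. If $w$ is large, every path from $o$ to the group must then have at least $c_0w/2$ ocean vertices. It follows that no island is merged infinitely often, so every island of level at least $j_0$ belongs to a country. It also follows that, for large $j$, no country of level $j$ can be reached from $o$ using at most $j^2$ ocean vertices.

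Between times $T_k$ and $T_{k+1}$ the walk visits at most one island. For $j\ge j_0$, let $\tau_{k,j}=T_{k+1}-T_k$ if it visits an island in a country of level $j$, and $\tau_{k,j}=0$ otherwise. Let $\tau_{k,0}=T_{k+1}-T_k-\sum_{j\ge j_0}\tau_{k,j}$.

Before leaving an island of weight $w$, the walk visits a given vertex $x$ of it at most $\deg(x)R_{\rm eff}(x\leftrightarrow O)\le w^2$ times in expectation. So from any starting point the exit time has mean at most $w^3$, and second moment at most $2w^6$.

Let $\mathscr F_k$ be the history up to time $T_k$, and let $k\ge j^2$. Given $\mathscr F_{k-j^2}$, at most one country of level $j$ is adjacent to a possible value of $Y_k$, because two such countries would be close. This country has at most $2^{j+1}$ neighbors. By \eqref{eq:Y},
\[
 \E[\tau_{k,j}^2\mid\mathscr F_{k-j^2}]\le\varepsilon_j^2:=C2^{7j}q^{j^2}.
\]
The same bound holds for $j=0$. For fixed $j$, two of the variables $\tau_{k,j}-\E[\tau_{k,j}\mid\mathscr F_{k-j^2}]$ are orthogonal when their indices $k$ differ by more than $j^2$. Their sum over $j^2\le k<n$ thus has $L^2$ norm at most $\varepsilon_j\sqrt{(2j^2+1)n}$. The terms $\tau_{k,j}$ with $k<j^2$ vanish for large $j$, so they have a finite total. Summing over $j$ gives
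\[
 T_n\le Z+Cn+\Xi_n,\qquad Z<\infty\text{ a.s.},\qquad\E\,\Xi_n^2\le Cn,
\]
where $Z$ does not depend on $n$. Chebyshev's inequality along powers of two, Borel--Cantelli and monotonicity show that $T_n\le Cn$ for all large $n$.

By \eqref{eq:Y} and the growth bound, almost surely $d_G(o,Y_k)\ge ck$ for large $k$. Every path from $o$ to $Y_k$ then has at least $ck$ ocean vertices, by Lemma~\ref{lem:ocean}(3). If $T_k\le t<T_{k+1}$, a shortest path from $o$ to $X_t$ can be prolonged to $Y_k$ with at most one further ocean vertex. Hence $d_G(o,X_t)\ge ck-2\ge c't$ for large $t$.
\end{proof}

\section{The Poisson--Voronoi tessellation}\label{sec:pv}

From now on $G=\PV$, and $B(x,r)$ is the open ball in $M$. We will see below that almost surely all cells are compact and $G$ is locally finite. Let $\nu(S)$ be the largest number of pairwise disjoint edges in $\partial S$. All our lower bounds on boundaries come from the following proposition.

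\begin{proposition}\label{prop:key}
Almost surely the following hold.
\begin{enumerate}
\item Every large anchored $S$ has $|N[S]|\le C\nu(S)$. If $d=2$, it also has $\Vol(S)\le C|\partial S|$.
\item For large $m$ and all $t\in[1,m]$, every anchored $S$ with $|S|\le m$ has at most $Cm/t$ vertices of degree at least $e^t$.
\item All but finitely many nuclei $x$ satisfy $cd_M(o,x)\le d_G(o,x)\le Cd_M(o,x)$. For large $r$, every shortest path $\gamma$ in $G$ from $o$ to a nucleus in $B(o,r)$ has $\Vol(\gamma)\le Cr$.
\item For large $r$, every connected $S\subset\Pi\cap B(o,r)$ has $|S|\le C\frac r{\log r}\nu(S)$. If $d=2$, it also has $\Vol(S)\le C\frac r{\log r}|\partial S|$.
\end{enumerate}
\end{proposition}

We first draw its consequences.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
The first assertion and the case $d=2$ are part (1). Let $d\ge3$, let $S$ be a large anchored set, and put $m=|\partial S|$. Then $|S|\le Cm$, and by (2) at most $Cm/\log m$ vertices of $S$ have degree at least $\sqrt m$. Counting the edges between such vertices separately, we get
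\[
 \Vol(S)\le m+2|S|\sqrt m+C(m/\log m)^2\le C(m/\log m)^2.
\]
So $\Vol(S)\ge v$ forces $m\ge c\sqrt v\log v$.
\end{proof}

\begin{proof}[Proof of positive speed in Theorem~\ref{thm:walk}]
Let $S$ be a large anchored set. By (2) applied to $N[S]$, and by (1), at most $C\nu(S)/\log\Delta$ vertices of $N[S]$ have degree greater than $\Delta$. For a large constant $\Delta$ this is at most $\nu(S)/2$. Hence $|\partial_\Delta S|\ge\nu(S)/2\ge c|N[S]|$. Theorem~\ref{thm:criterion} gives positive speed in $d_G$, and (3) transfers it to $d_M$.
\end{proof}

In $\Hy^d$ the nuclei are almost surely in general position. The cell of $x$ is then a simple convex polytope with $\deg(x)$ facets, and cells meet in common faces. Each vertex of $\PD$ lies in exactly $d+1$ cells, which determine it, and each edge lies in exactly $d$ cells. By the upper bound theorem, $n$ points in general position in $\R^d$ have $O(n^{\lceil d/2\rceil})$ Voronoi vertices \cite[Section 5.7]{Mat}. The same holds in $\Hy^d$, since Voronoi vertices correspond to empty circumscribed balls, and balls in the Poincar\'e model are Euclidean balls.

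\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dual}]
Let $\Sigma$ be a large anchored set in $\PD$, and put $m=|\partial\Sigma|$. The nuclei whose cells meet $\Sigma$ form a large anchored set $S$ in $G$. If $x\in S$ has a neighbor outside $S$, then the cell of $x$ has vertices both inside and outside $\Sigma$, so it contains an edge of $\partial\Sigma$. Thus $\nu(S)\le dm$, and $|S|\le Cm$.

Let $S'\subset S$ consist of the nuclei of degree at least $m^{1/(2d)}$. By (2), $|S'|\le Cm/\log m$. The cell of a nucleus in $S\setminus S'$ has at most $\sqrt m$ vertices. Every vertex of $\Sigma$ lying in no such cell is a Voronoi vertex of the point set $S'$. Therefore
\[
 |\Sigma|\le Cm^{3/2}+C(m/\log m)^{\lceil d/2\rceil}.
\]
As $\lceil d/2\rceil\ge2$, the second term dominates and the bound follows.
\end{proof}

\subsection{Preliminaries}

After rescaling the metric, which only changes $\lambda$, we may assume that balls of radius at most $10$ are strongly convex. Write $E^s$ for the open $s$-neighborhood of $E\subset M$. For bounded $E$, open or closed,
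\begin{equation}\label{eq:grow}
 \vol(E^s)\ge e^{hs}\vol(E).
\end{equation}
Indeed, the coarea formula gives $h\int|f|\le\int|\nabla f|$ for compactly supported Lipschitz $f$. Taking $f=(1-d_M(\cdot,E)/\delta)_+$ yields $\vol(E^\delta)\ge(1+h\delta)\vol(E)$. Iterate and let $\delta\to0$.

In the other direction, there is $\kappa\ge1$ such that
\begin{equation}\label{eq:shell}
 \vol(E^s)\le e^{\kappa s}\vol(E)
\end{equation}
whenever $E$ is a finite union of balls $B(w_j,r_j)$ with all $r_j\ge1$. To see this, let $D_j$ be the set of $z$ for which $j$ is the first index minimizing $d_M(z,w_j)-r_j$. By the triangle inequality, $D_j$ contains every minimizing geodesic from one of its points to $w_j$. Also $E\cap D_j=B(w_j,r_j)\cap D_j$ and $E^s\cap D_j=B(w_j,r_j+s)\cap D_j$. By the Bishop--Gromov inequality for star-shaped sets, the volume of the latter is at most $V(r_j+s)/V(r_j)$ times that of the former, where $V$ is the volume of balls in a model space of constant negative curvature. This ratio is at most $e^{\kappa s}$, and summing over $j$ gives \eqref{eq:shell}.

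Fix a maximal $1$-separated set $L\subset M$ containing $o$, and join $a,a'\in L$ when $B(a,1)$ meets $B(a',1)$. These unit balls cover $M$, and the graph $L$ has bounded degree. A ball of radius $r\ge2$ contains between $ce^{hr}$ and $Ce^{\kappa r}$ points of $L$. An \emph{animal} is an anchored subset of $L$. There are at most $C^m$ animals of size at most $m$.

For $E\subset M$, let $A(E)=\{a\in L:B(a,1)\cap E\ne\emptyset\}$. This set is connected if $E$ is, and has at most $C\ell$ elements if $E$ is a curve of length $\ell\ge1$. For $S\subset\Pi$, let $U_S$ be the union of the cells of $S$, and put $A_S=A(U_S)$. Cells are star-shaped about their nuclei, so $A_S$ is connected if $S$ is. Finally, let $\varphi(z)=d_M(z,\Pi)$, a $1$-Lipschitz function with $\varphi(o)=0$.

\subsection{Empty balls and thin shells}

\begin{lemma}\label{lem:union}
Fix $K,\varepsilon>0$. For integers $1\le t\le m$, let $\mathcal F_{m,t}$ be a deterministic family of at most $K^m$ Borel sets. There is $C=C(K,\varepsilon,\lambda)$ such that almost surely, for large $m$, all $t\le m$ and all $E\in\mathcal F_{m,t}$:
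\begin{enumerate}
\item if $E\cap\Pi=\emptyset$, then $\vol(E)\le Cm$;
\item if $\vol(E)\le Kme^{-\varepsilon t}$, then $|E\cap\Pi|\le Cm/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_E$ be the number of nuclei in $E$ other than $o$. Then $\Pr[n_E=0]=e^{-\lambda\vol(E)}$. Under the hypothesis of (2) we have $\E e^{\varepsilon tn_E}\le e^{\lambda Km}$, so $\Pr[n_E\ge Cm/t]\le e^{(\lambda K-\varepsilon C)m}$. For large $C$, a union bound and Borel--Cantelli finish the proof.
\end{proof}

\begin{lemma}\label{lem:animals}
Almost surely, for large $m$, every animal $A$ with $|A|\le m$ and every $t\in[1,m]$ satisfy the following.
\begin{enumerate}
\item At most $Cme^{-ht}$ points $a\in A$ have $\varphi(a)\ge t$.
\item At most $Cm$ cells meet $A^1$.
\item At most $Cm/t$ cells meet $\{z\in A^1:\varphi(z)\ge t\}$.
\item If $Y\subset A$ and $|Y|\le me^{-t}$, then $|Y^1\cap\Pi|\le Cm/t$.
\end{enumerate}
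\end{lemma}

\begin{proof}
We may take $t$ to be an integer. Part (4) is immediate from Lemma~\ref{lem:union}(2), since there are at most $C^m$ choices of $Y$.

Let $u$ be the restriction of $\lfloor\varphi\rfloor$ to $A$. It vanishes at $o$ and changes by at most $2$ along an edge, so $(A,u)$ belongs to a deterministic list of at most $C^m$ pairs. The set $F=\bigcup_{a\in A}B(a,u(a))$ contains no nucleus. By Lemma~\ref{lem:union}(1), $\vol(F)\le Cm$. If $Z_t=\{a\in A:u(a)\ge t\}$, then $F$ contains the $t$-neighborhood of $Z_t$, which has volume at least $ce^{ht}|Z_t|$ by \eqref{eq:grow}. This proves (1).

If the cell of $x$ meets $B(a,1)$, then $d_M(x,a)<\varphi(a)+2<u(a)+3$. So the nuclei counted in (2) lie in $(F\cup A^1)^3$. This set has volume at most $Cm$ by \eqref{eq:shell}, and Lemma~\ref{lem:union}(2) with $t=1$ proves (2).

For (3) we may assume $t\ge4$, by (2). Put $\eta=e^{-ht/(2d)}$. Fix in advance, for each $a\in L$, an $\eta$-dense subset $W_a$ of $B(a,1)$ with at most $C\eta^{-d}$ points. Let $W=\bigcup_{a\in Z_{t-1}}W_a$. By (1), $|W|\le Cme^{-ht/2}$. Define
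\[
 r(w)=\eta\lfloor\varphi(w)/\eta\rfloor\ge1\quad(w\in W),\qquad E=\bigcup_{w\in W}B(w,r(w)).
\]
Given $(A,u)$, the set $W$ is determined and each $r(w)$ has at most $5/\eta$ possible values. So $E$ belongs to a deterministic family of size at most
\[
 C^m(5/\eta)^{Cme^{-ht/2}}\le K^m,
\]
with $K$ independent of $t$. The set $E$ contains no nucleus, so $\vol(E)\le Cm$. By \eqref{eq:shell}, $\vol(E^{3\eta}\setminus E)\le C\eta m$. Lemma~\ref{lem:union}(2) now shows that the shell $E^{3\eta}\setminus E$ contains at most $Cm/t$ nuclei.

Suppose that the cell of $x$ contains $z\in B(a,1)$ with $a\in A$ and $\varphi(z)\ge t$. Then $a\in Z_{t-1}$, so some $w\in W$ is within $\eta$ of $z$, and
\[
 d_M(x,w)\le\varphi(z)+\eta\le\varphi(w)+2\eta<r(w)+3\eta.
\]
Thus $x$ lies in the shell, and (3) follows.
\end{proof}

If the cell of a fixed nucleus $x$ contained a point $z$ at a very large distance $\ell$ from $x$, then a geodesic from $o$ to $z$ would give an animal of size at most $C\ell$ on which $\varphi$ reaches $\ell-1$. This contradicts (1). So all cells are compact, and by (2) $G$ is locally finite. Since $M$ is connected and noncompact, $G$ is connected and infinite.

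\subsection{Boundary edges and internal edges}

\begin{lemma}\label{lem:boundary}
Almost surely the following holds for large $m$. If $S\subset\Pi$ is finite and $A_S$ is contained in an animal of size at most $m$, then
\[
 |A_S|\le C\bigl(me^{-ht}+\nu(S)e^{\kappa t}\bigr)\qquad(1\le t\le m).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the topological boundary of $U_S$, and let $D=A(\Gamma)\subset A_S$. The set $U_S^1\setminus U_S$ lies in the $2$-neighborhood of $D$, so \eqref{eq:grow} gives $\vol(U_S)\le C|D|$. For $a\in A_S\setminus D$ we have $B(a,1)\subset U_S$. Hence $|A_S|\le C|D|$.

By Lemma~\ref{lem:animals}(1), at most $Cme^{-ht}$ points of $D$ have $\varphi\ge t$. Let $a\in D$ have $\varphi(a)<t$. A point of $\Gamma\cap B(a,1)$ lies in the cells of some $x\in S$ and some $y\notin S$, and both nuclei are within $t+2$ of $a$. Fix a maximum matching in $\partial S$. One of $x,y$ is among its $2\nu(S)$ endpoints, so there are at most $C\nu(S)e^{\kappa t}$ such points $a$.
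\end{proof}

The next lemma is what distinguishes surfaces.

\begin{lemma}\label{lem:euler}
If $d=2$, then almost surely every finite connected $S\subset\Pi$ satisfies $\Vol(S)\le|\partial S|+C(|S|+|A_S|)$.
\end{lemma}

\begin{proof}
Almost surely no point lies in four cells. Indeed, quadruples equidistant from some point are parametrized smoothly by a center, a radius and four directions. These are $7$ parameters, so such quadruples form a null set in $M^4$. If one of the four points is $o$, the other three lie in a locally Lipschitz image of a $5$-manifold, which is null in $M^3$.

Let $z$ lie in the cell of $x$, and let $p\ne z$ lie on a minimizing geodesic from $z$ to $x$. Then $p$ lies in no other cell. For if it lay in the cell of $y$, the path from $z$ through $p$ to $y$ would be minimizing and of length $d_M(z,x)$. Geodesics do not branch, so $y=x$.

For each edge within $S$ choose a point common to the two cells. Join each chosen point by minimizing geodesics to the two or three nuclei of $S$ whose cells contain it. By the previous paragraph, and again because geodesics do not branch, these segments meet only at common endpoints. Replace each tripod by a nearby triangle and delete repeated edges. This embeds the graph induced on $S$ in the surface $A_S^1$.

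That surface is a union of convex balls whose nerve has at most $C|A_S|$ edges. By the nerve theorem, its first Betti number modulo $2$ is some $g\le C|A_S|$. Capping off a compact subsurface containing the graph gives a closed surface of Euler genus at most $g$. By Euler's formula, $S$ spans at most $3|S|+3g$ edges.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\emph{Part (1).} If $S$ is a large anchored set, then $A_S$ is a large animal. Apply Lemma~\ref{lem:boundary} with $m=|A_S|$ and $t$ a large constant. Together with Lemma~\ref{lem:animals}(2), this gives
\begin{equation}\label{eq:compare}
 c|N[S]|\le|A_S|\le C\nu(S)\le C|S|.
\end{equation}
The assertion for $d=2$ now follows from Lemma~\ref{lem:euler}.

\smallskip
\emph{Part (2).} We may assume that $t$ exceeds a large constant. By \eqref{eq:compare}, $A_S$ and $N[S]$ have size at most $Cm$. Put $s=t/(8\kappa)$. By Lemma~\ref{lem:animals}(3), for all but $Cm/t$ nuclei $x\in S$ the cell of $x$ lies in $B(x,s)$, and then its neighbors lie in $B(x,2s)$. Such a nucleus can have degree at least $e^t$ only if it lies in $Y^1$, where
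\[
 Y=\{a\in A_S:|N[S]\cap B(a,2s+1)|\ge e^t\}.
\]
Double counting gives $|Y|e^t\le Ce^{2\kappa s}|N[S]|\le Cme^{t/4}$. Hence $|Y|\le me^{-t/2}$, and Lemma~\ref{lem:animals}(4) gives $|Y^1\cap\Pi|\le Cm/t$.

\smallskip
\emph{Part (3).} For large $r$ and $x\in\Pi\cap B(o,r)$, a minimizing geodesic from $o$ to $x$ meets at most $Cr$ cells, by Lemma~\ref{lem:animals}(2). So a shortest path $\gamma$ from $o$ to $x$ in $G$ has $|\gamma|\le Cr$. Conversely, $d_M(o,x)\le2|A_\gamma|\le C|\gamma|$ for distant $x$, by \eqref{eq:compare}. No vertex has more than three neighbors on a shortest path, so $\Vol(\gamma)\le3|N[\gamma]|\le Cr$.

\smallskip
\emph{Part (4).} Joining $o$ to a point of $S$ by a geodesic places $A_S$ in an animal of size at most $m=|A_S|+\lceil Cr\rceil$. By Lemma~\ref{lem:animals}(2), $|S|\le Cm$. Lemma~\ref{lem:boundary}, with $t$ a large constant, then gives
\[
 |S|+|A_S|\le C(r+\nu(S)).
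\]
If $\nu(S)\ge\log r$, the right side is at most $Cr\nu(S)/\log r$.

If $1\le\nu(S)<\log r$, then $m\asymp r$. Lemma~\ref{lem:boundary} with $t=(\log r)/(2\kappa)$ gives $|A_S|\le mr^{-c}$, and Lemma~\ref{lem:animals}(4) gives $|S|\le Cr/\log r$. So $|S|+|A_S|\le Cr\nu(S)/\log r$ in both cases. For $d=2$, apply Lemma~\ref{lem:euler} once more.\qed

\section{Traps}\label{sec:traps}

We now construct a dense core surrounded by many small layers. The core gives the upper bounds on the profiles, and the layers will delay the random walk.

\begin{proposition}\label{prop:trap}
Let $k=\lceil d/2\rceil$. Almost surely, for every large $n$ and with $R=10d^2n$, the ball $B(o,Cn\log n)$ contains disjoint sets of nuclei $Q_1,\dots,Q_k$ of size $n$, which form the \emph{core}, and $H_R,\dots,H_{2R}$ of size $2d$, the \emph{layers}, such that:
\begin{enumerate}
\item for any choice of one nucleus from each $Q_\alpha$, the $k$ cells have a common point;
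\item for $R\le s\le2R$, every edge leaving the union of the core and $\bigcup_{R\le s'<s}H_{s'}$ ends in $H_s$;
\item the union $T$ of the core and $H_R,\dots,H_{2R-1}$ is connected.
\end{enumerate}
\end{proposition}

By (2), every edge of $\partial T$ joins $H_{2R-1}$ to $H_{2R}$. In particular $|\partial T|\le4d^2$.

\begin{proof}
We begin with a configuration $\mathcal P\subset\R^d$. Note that $2k-1\le d$. Let $w_1,\dots,w_k$ be the vertices of a regular simplex of side $dn$, centered at $0$, in the span of $e_{k+1},\dots,e_{2k-1}$. (If $k=1$, then $w_1=0$.) Let $\mathcal P$ be the union of the sets
\[
 Q_\alpha=\{je_\alpha+w_\alpha:1\le j\le n\},\qquad H_s=\{\pm se_1,\dots,\pm se_d\}.
\]
Core points $p$ satisfy $|p|\le2dn$ and $\|p\|_1\le R/5$. Say that $p$ \emph{beats} $p'$ at $z$ if $|z-p|^2\le|z-p'|^2-1$. We make two observations.

(a) Suppose that $\|z\|_\infty=s$ is an integer in $[R,2R]$. Some point of $H_s$ is at squared distance $|z|^2-s^2$ from $z$. For points of $H_{s'}$ the squared distance is at least $|z|^2-s^2+(s-s')^2$, and for core points it is at least $|z|^2-2s^2/5$. So every point of $\mathcal P\setminus H_s$ is beaten at $z$.

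(b) Fix $p_\alpha=j_\alpha e_\alpha+w_\alpha\in Q_\alpha$ for each $\alpha$. Consider the simplex of points $z=\sum_\alpha j_\alpha e_\alpha+\sum_\alpha t_\alpha w_\alpha$, where $t_\alpha\ge0$ and $\sum t_\alpha=1$. Since $|z|\le2dn$, all layer points are beaten at $z$. Expanding the square gives
\[
 |z-(je_\alpha+w_\alpha)|^2=g(z)+(j-j_\alpha)^2-j_\alpha^2-d^2n^2t_\alpha,
\]
where $g(z)$ depends on neither $\alpha$ nor $j$. So $p_\alpha$ beats the rest of $Q_\alpha$. Moreover, if $t_\beta=0$, then $p_\beta$ is beaten by any $p_\alpha$ with $t_\alpha\ge1/k$.

We now transfer $\mathcal P$ to $M$. For $a\in L\setminus\{o\}$, identify $T_aM$ isometrically with $\R^d$, and put $\psi(z)=\exp_a(n^{-3}z)$ for $|z|<10dR$. Say that there is a \emph{trap} at $a$ if each set $\psi(\{z:|z-p|<n^{-2}\})$, $p\in\mathcal P$, contains exactly one nucleus $x_p$, and the image of $\psi$ contains no other nucleus. There are $O(n)$ of these sets, each of volume at least $cn^{-5d}$. So a trap has probability at least $e^{-Cn\log n}$. For large $n$, traps at different points of $L$ are independent. As $|L\cap B(o,r)|\ge ce^{hr}$, Borel--Cantelli provides a trap inside $B(o,C'n\log n)$ for all large $n$. We keep the names $Q_\alpha$ and $H_s$ for the corresponding sets of nuclei.

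The image of $\psi$ has radius $O(n^{-2})$. By Rauch comparison, $\psi$ multiplies distances by $n^{-3}(1+O(n^{-4}))$. Hence, uniformly for $\|z\|_\infty\le2R$ and $p\in\mathcal P$,
\[
 n^6d_M(\psi(z),x_p)^2=|z-p|^2+O(1/n).
\]
For these $z$, nuclei outside the trap are at distance at least $8dRn^{-3}$ from $\psi(z)$, and so are farther away than the core. Therefore $\psi(z)$ can lie only in cells of nuclei $x_p$ with $p$ unbeaten at $z$.

By (b), the image under $\psi$ of the face $\{t_\beta=0\text{ for all }\beta\notin J\}$ is covered by the cells of $x_{p_\alpha}$, $\alpha\in J$, for every nonempty $J\subset\{1,\dots,k\}$. Cells are closed, so the Knaster--Kuratowski--Mazurkiewicz lemma gives (1).

By (a), the hypersurface $\psi(\{\|z\|_\infty=s\})$ meets only cells of $H_s$. Every other cell is connected, so it lies strictly on the same side as its nucleus. This gives (2). It also shows that the cells of $T$ cover the connected set $\psi(\{\|z\|_\infty\le2R-1\})$. Each of them meets this set, because the cell of $x_p$ contains $\psi(p)$. This gives (3).
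\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and \ref{thm:dual}]
A shortest path $\gamma$ from $o$ with $\lceil v\rceil$ edges has $v\le\Vol(\gamma)\le Cv$, by Proposition~\ref{prop:key}(3). This settles $d=2$.

Let $d\ge3$, so that $k\ge2$. Take $T$ from Proposition~\ref{prop:trap}, and let $\gamma$ be a shortest path from $o$ to a vertex of $T$. Then $\Vol(\gamma)\le Cn\log n$. Every nucleus of $Q_1$ is adjacent to every nucleus of $Q_2$. So the anchored set $\gamma\cup T$ has volume at least $n^2$ and at most $Cn\log n$ boundary edges. Taking $n=\lceil\sqrt v\rceil$ completes the proof of Theorem~\ref{thm:main}.

Now let $M=\Hy^d$, and let $\Sigma$ be the set of vertices of the cells of $T$. It is connected in $\PD$. Each of the $n^k$ tuples of cells in Proposition~\ref{prop:trap}(1) shares a vertex, and a vertex serves at most $\binom{d+1}k$ tuples. Hence $|\Sigma|\ge cn^k$. If an edge of $\partial\Sigma$ starts at $\sigma\in\Sigma$, then $\sigma$ lies in one cell of $T$ and in $d$ cells outside $T$. All $d+1$ nuclei then belong to $H_{2R-1}\cup H_{2R}$, so $|\partial\Sigma|\le C$.

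By Larman's theorem \cite{Lar}, the graph of a $d$-polytope with $f$ facets has diameter at most $2^{d-3}f$. Consecutive cells of $\gamma$ share a vertex. So the root of $\PD$ is joined to $\Sigma$ by a path of length at most $C\Vol(\gamma)\le Cn\log n$. The union of this path and $\Sigma$ is anchored and has at most $Cn\log n$ boundary edges. Take $n=\lceil Cv^{1/k}\rceil$.
\end{proof}

\section{Return probabilities}

Put $\beta=\min(d,3)$, and let $\mathcal E(f)=\sum_{xy}(f(x)-f(y))^2$, the sum being over the edges of $G$.

\begin{lemma}\label{lem:poincare}
Almost surely, for large $r$ and every $f$ supported on $\Lambda=\Pi\cap B(o,r)$,
\[
 \sum_x\deg(x)f(x)^2\le C(r/\log r)^\beta\,\mathcal E(f).
\]
\end{lemma}

\begin{proof}
Put $\theta=r/\log r$. We may assume $f\ge0$. If $d=2$, applying Proposition~\ref{prop:key}(4) to components gives $\Vol(S)\le C\theta|\partial S|$ for all $S\subset\Lambda$, and the claim is Cheeger's inequality.

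For $d\ge3$ we first work with counting measure, using the standard passage from vertex expansion to eigenvalues (cf.\ \cite{Alo}). By Proposition~\ref{prop:key}(4), every $S\subset\Lambda$ has at least $|S|/(C\theta)$ vertices with a neighbor outside $S$. Integrating over the level sets of $f^2$ and using Cauchy--Schwarz,
\[
 \sum_xf(x)^2\le C\theta\sum_x\max_{y\sim x}\bigl(f(x)^2-f(y)^2\bigr)_+
 \le2C\theta\Bigl(\sum_xf(x)^2\Bigr)^{1/2}\mathcal E(f)^{1/2}.
\]
Thus $\sum_xf(x)^2\le C\theta^2\mathcal E(f)$.

Orient each edge toward an endpoint of larger degree, breaking ties arbitrarily. By Proposition~\ref{prop:key}(3), the neighbors of any $x\in\Lambda$ lie in an anchored set of size at most $Cr$. By Proposition~\ref{prop:key}(2), at most $C\theta$ of them have degree at least $\sqrt r$. So the out-degree of $x$ is at most $\max(\sqrt r,C\theta)\le C\theta$. For an edge $x\to y$ we have $f(x)^2+f(y)^2\le3f(x)^2+2(f(x)-f(y))^2$. Summing over edges,
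\[
 \sum_x\deg(x)f(x)^2\le C\theta\sum_xf(x)^2+2\mathcal E(f)\le C\theta^3\mathcal E(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the return probability bounds in Theorem~\ref{thm:walk}]
Let
\[
 r=t^{1/(\beta+1)}(\log t)^{\beta/(\beta+1)},\qquad\text{so that}\qquad t\,(r/\log r)^{-\beta}\asymp r.
\]
We must show that $-\log p^{2t}(o,o)\asymp r$.

By Lemma~\ref{lem:poincare}, the transition operator of the walk killed on leaving $\Lambda$ has top eigenvalue at most $1-c(r/\log r)^{-\beta}$. Its entries are nonnegative, so this also bounds its norm. Trajectories that stay in $\Lambda$ therefore contribute at most $e^{-cr}$ to $p^{2t}(o,o)$. By Lemma~\ref{lem:hit} and Proposition~\ref{prop:key}(3), a walk that leaves $\Lambda$ returns to $o$ with probability at most $e^{-cr}$. Hence $p^{2t}(o,o)\le2e^{-cr}$.

For the other direction, apply Proposition~\ref{prop:trap} with $n=\lceil r/\log r\rceil$. Let $f$ equal $1$ on the core, $2-s/R$ on $H_s$, and $0$ elsewhere. Then $f$ is supported on $T$ and changes only along edges between consecutive layers, so $\mathcal E(f)\le4d^2/R$. The core has volume at least $n$, and at least $n^2$ if $d\ge3$. So $\sum_x\deg(x)f(x)^2\ge n^{\beta-1}$, and the walk killed on leaving $T$ has an eigenvalue at least $1-Cn^{-\beta}$. Taking the trace of the $2t$-th power, we find $x\in T$ with
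\[
 p^{2t}(x,x)\ge|T|^{-1}e^{-Ctn^{-\beta}}\ge e^{-Cr}.
\]
A shortest path $\gamma$ from $o$ to $x$, with $\ell$ edges, has $\Vol(\gamma)\le Cn\log n\le Cr$. The walk follows it, in either direction, with probability at least $\prod_{y\in\gamma}\deg(y)^{-1}\ge e^{-Cr}$. Return probabilities at even times are nonincreasing, so
\[
 p^{2t}(o,o)\ge p^{2t+2\ell}(o,o)\ge e^{-2Cr}p^{2t}(x,x)\ge e^{-C'r}.\qedhere
\]
\end{proof}

\end{document}
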